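\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},noitemsep}

\newtheoremstyle{thm}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}
  {\thmnumber{#2.}\thmname{ #1.}}
\newtheoremstyle{rem}{9pt}{9pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2.}\thmname{ #1.}}
\newtheoremstyle{par}{9pt}{9pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{par}\newtheorem{para}{}[section]
\theoremstyle{thm}\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\theoremstyle{rem}\newtheorem{example}[para]{Example}
\newtheorem{remark}[para]{Remark}
\numberwithin{equation}{para}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
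\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ST}{\overline{\mathrm{ST}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}

\title{Midpoints and proper moduli spaces\\ of orthosymplectic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bu's theorem that Bridgeland semistable
orthosymplectic complexes have proper good moduli spaces.
A self-dual degeneration is obtained as the midpoint of an arbitrary
degeneration and its dual. By iterating midpoints, we also prove Bu's
finiteness theorem for fixed loci and mapping stacks, for all finite groups.
\end{abstract}

\section{Introduction}

\begin{para}
On a smooth projective curve, semistable principal bundles have compact
moduli spaces, by work of Ramanathan \cite{Ram}.
In higher dimensions one has to admit singular objects as limits,
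such as the principal sheaves of G\'omez and Sols \cite{GS}.
For the orthogonal and symplectic groups, Bu \cite{Bu} proposed to use
\emph{orthosymplectic complexes}, that is, perfect complexes identified with
their derived duals. The main theorem of that paper says that the Bridgeland
semistable ones with a given Chern character have a proper good moduli space.
The purpose of this note is to give a simpler proof.
\end{para}

\begin{para}
Bu's theorem is Theorem~\ref{thm-osp} below.
Orthosymplectic complexes are the fixed points of an involution on the stack of
complexes, so it follows from Theorem~\ref{thm-finite}:
if a finite group $\Gamma$ acts on a stack $\cM$ with good moduli space $M$,
then $\cM^\Gamma$ has a good moduli space which is finite over $M^\Gamma$.
This contains both parts of Bu's general result \cite[Theorem~3.1]{Bu}.

The idea is as follows. Let $R$ be a discrete valuation ring with
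uniformizer $\varpi$. A point of $\cM$ over the fraction field usually has many
models over $R$. The S-completeness of $\cM$, which is the stack-theoretic form
of separatedness \cite{AHLH}, joins any two of them by a unique `segment'.
This segment has a midpoint, defined over $R[\sqrt\varpi]$.
For an involution $\sigma$, the midpoint of $x$ and $\sigma x$ is fixed,
and this is all that Theorem~\ref{thm-osp} requires.
For a general finite group, we replace $x$ by the midpoint of $x$ and its
farthest translate. This shrinks the orbit by a definite factor,
and repeating it verifies the valuative criterion.
\end{para}

\begin{para}
The proof in \cite{Bu} reworks that of \cite[Theorem~5.3]{AHLH}.
It applies geometric invariant theory to a scheme of stabilizers over a
compactification of a local quotient presentation, and then passes from
mapping stacks to fixed loci using the quotient by $\Gamma$.
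Another route would be to combine the local structure theorem of
Alper, Hall and Rydh \cite{AHR} with Luna's finiteness theorem \cite{Luna}
(see Losev \cite{Losev} for the Kempf--Ness approach to Luna's results).
Ib\'a\~nez N\'u\~nez \cite{IN} points out this route for maps from
$\mathrm{B}\mathbb{G}_\mathrm{m}$, and replaces it with a short intrinsic
argument using $\Theta$-completeness; that argument does not treat finite groups.
Our proof is also intrinsic. We take from \cite{Bu} the initial reduction to a
valuative criterion, but after that we need no quotient presentation,
compactification or invariant theory.

The geometric picture has classical sources.
The model is the Bruhat--Tits fixed point theorem \cite{BT},
which Cotner \cite{Cot} has used to prove finiteness results for character varieties.
Serre \cite{Serre} constructs almost self-dual lattices as `middles' of a
lattice and its dual. Iterated midpoints are used to find fixed points
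and barycentres by Krasnosel'ski\u{\i} \cite{Kra} and by Es-Sahib and
Heinich \cite{EH}. The stack that serves as our segment is due to
Heinloth \cite{Hei}. Our contribution is to carry out such an argument
directly on an S-complete stack.
\end{para}

\section{Fixed loci and midpoints}

This section states the facts that we quote, and constructs midpoints.

\begin{para}[Fixed loci]\label{para-fixed}
Let a finite group $\Gamma$ act on an algebraic stack $\cM$ over an algebraic
space $S$, and suppose that the diagonal
$\Delta\colon\cM\to\cM\times_S\cM$ is affine.
A point of the \emph{fixed locus} $\cM^\Gamma$, as in Romagny \cite{Rom},
is a point $z$ of $\cM$ with isomorphisms
$\varphi_\gamma\colon\gamma z\to z$ for $\gamma\in\Gamma$, subject to the
cocycle relation
$\varphi_{\gamma\delta}=\varphi_\gamma\circ\gamma\varphi_\delta$.
For the trivial action, $\cM^\Gamma$ is the mapping stack
$\mathrm{Map}(\mathrm{B}\Gamma,\cM)$.

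Let $\mathcal{I}_\gamma\to\cM$ be the pullback of $\Delta$ along
$(\gamma,\mathrm{id})$. It is affine and of finite type, with fibre
$\Isom(\gamma z,z)$ over $z$.
The cocycle relation cuts out $\cM^\Gamma$ as a closed substack of the
fibre product of the $\mathcal{I}_\gamma$ over $\cM$.
Hence the projection $p\colon\cM^\Gamma\to\cM$ is affine and of finite type.
\end{para}

\begin{para}[Good moduli spaces]\label{para-gms}
Let $\cM$ be locally of finite type over a noetherian algebraic space,
and let $\pi\colon\cM\to M$ be a good moduli space.
We use the following basic facts.
\begin{enumerate}
\item The space $M$ is locally noetherian. The map $\pi$ is surjective,
is universal for maps to algebraic spaces, and remains a good moduli space
after any base change $M'\to M$ of algebraic spaces
\cite[Proposition~4.7, Theorems~4.16 and~6.6]{Alp13}.
\item If $q\colon\mathcal{N}\to\cM$ is affine and of finite type, then
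$\Spec_M(\pi_*q_*\cO_{\mathcal{N}})$ is a good moduli space of $\mathcal{N}$,
and is of finite type over $M$
\cite[Lemma~4.14]{Alp13}, \cite[Theorem~6.3.3]{Alp14}.
\end{enumerate}
\end{para}

\begin{para}[Valuative criteria]\label{para-val}
For a discrete valuation ring $R$ with fraction field $K$ and
uniformizer $\varpi$, put
\[
  \ST_R=\bigl[\Spec\bigl(R[s,t]/(st-\varpi)\bigr)\big/\mathbb{G}_\mathrm{m}\bigr],
\]
where $s$ and $t$ have weights $1$ and $-1$. Write $0$ for the point $s=t=0$.

Let $C$ be a noetherian $\mathbb{Q}$-algebra, and let $\cM$ be a stack of finite
type with affine diagonal over $C$, having a good moduli space which is proper
over $C$. Let $R$ be a discrete valuation ring over $C$;
all morphisms below are over $C$.
By Alper, Halpern-Leistner and Heinloth \cite[Theorem~A]{AHLH}:
\begin{enumerate}
\item Every $K$-point of $\cM$ extends to an $R$-point, after an extension of
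discrete valuation rings.
\item (\emph{S-completeness}.) Every morphism $\ST_R\setminus 0\to\cM$ extends
to $\ST_R$, uniquely up to a unique isomorphism.
\end{enumerate}
Neither statement involves a group action.
For $\cM=[\Spec A/\mathrm{GL}_N]$, the second is the fact that
vector bundles and functions extend across a closed point of a regular surface.
\end{para}

\begin{para}[Models]\label{para-models}
In the setting of \S\ref{para-val}, let $\Gamma$ act on $\cM$ over $C$,
and fix a point $y=(z,\varphi)\in\cM^\Gamma(K)$.
A \emph{model} over an $R$-stack $\cS$ is a morphism $x\colon\cS\to\cM$
together with an isomorphism $\iota$ from $x|_{\cS_K}$ to the pullback of $z$
to $\cS_K$.
Let $\cB(\cS)$ be the set of isomorphism classes of models,
and write $\cB(R)$ for $\cB(\Spec R)$.
By the cocycle relation,
\[
  \gamma\cdot(x,\iota)=(\gamma x,\ \varphi_\gamma\circ\gamma\iota)
\]
is an action of $\Gamma$ on the set $\cB(\cS)$.
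An $R$-morphism $\cS'\to\cS$ induces an equivariant map $\cB(\cS)\to\cB(\cS')$,
which depends only on its isomorphism class.

A fixed element $x\in\cB(R)$ extends $y$ to an $R$-point of $\cM^\Gamma$.
Indeed, being fixed means that each $\varphi_\gamma$ extends to an isomorphism
$\gamma x\to x$. The cocycle relation holds over $R$ because it holds over $K$
and $\Delta$ is separated.
\end{para}

\begin{para}[Midpoints]\label{para-mid}
Let $R_1=R[\sqrt\varpi]$, a discrete valuation ring with
uniformizer $\sqrt\varpi$.
For $\theta=0,\frac12,1$, the point $(s,t)=(\varpi^\theta,\varpi^{1-\theta})$
defines a morphism $j_\theta$ to $\ST_R$, from $\Spec R$ if $\theta=0,1$ and
from $\Spec R_1$ if $\theta=\frac12$.
The maps $j_0$ and $j_1$ are the open immersions of $\{s\ne0\}$ and $\{t\ne0\}$.
They cover $\ST_R\setminus0$, and overlap in the generic fibre
$(\ST_R)_K=\Spec K$.
So a model over $\ST_R\setminus0$ is the same as a pair of models over $R$,
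and by S-completeness,
\[
  (j_0^*,j_1^*)\colon\cB(\ST_R)\longrightarrow\cB(R)\times\cB(R)
\]
is a bijection. If $u\in\cB(\ST_R)$ corresponds to $(a,b)$, we define the
\emph{midpoint} of $a$ and $b$ to be $m(a,b)=j_{1/2}^*u\in\cB(R_1)$. Then
\begin{equation}\label{eq-mid}
  \gamma\, m(a,b)=m(\gamma a,\gamma b),\qquad m(a,b)=m(b,a).
\end{equation}
The first identity holds because pullback is equivariant.
For the second, exchanging $s$ with $t$ and inverting $\mathbb{G}_\mathrm{m}$
gives an $R$-automorphism of $\ST_R$, which exchanges $j_0$ with $j_1$ and
fixes $j_{1/2}$.

The construction can be repeated. Put $R_n=R[\varpi^{1/2^n}]$, with fraction
field $K_n$, and put $\cB_n=\cB(R_n)$. Applying the above to $R_n$ gives maps
$m\colon\cB_n\times\cB_n\to\cB_{n+1}$ satisfying \eqref{eq-mid}.
We write $v$ for the valuation on all the $K_n$, normalized by $v(\varpi)=1$.
\end{para}

\begin{example}
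For $\cM=\mathrm{BGL}_N$, models over $R$ are lattices in $K^N$.
Any two can be written as $\bigoplus Re_i$ and $\bigoplus R\varpi^{k_i}e_i$,
and their midpoint is $\bigoplus R_1\varpi^{k_i/2}e_i$.
If $\mathbb{Z}/2$ acts by duality, then $y$ is a nondegenerate symmetric or
alternating form, and \eqref{eq-mid} says that the midpoint of a lattice and
its dual is self-dual. The rank one form $\langle\varpi\rangle$ shows that the
square root is needed.
\end{example}

\section{Good moduli spaces}

We now prove the general finiteness theorem.
The case of an involution, which is the only one used in \S\ref{sec-osp},
is completed first.

\begin{theorem}\label{thm-finite}
Let $\cM$ be an algebraic stack, locally of finite type and with affine diagonal
over a noetherian algebraic space $S$ of characteristic zero.
Suppose that $\cM$ has a good moduli space $M$, and that a finite group $\Gamma$
acts on $\cM$ over $S$. Then $\cM^\Gamma$ has a good moduli space which is
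finite over $M^\Gamma$.

In particular, $\mathrm{Map}(\mathrm{B}\Gamma,\cM)$ has a good moduli space which
is finite over $M$, and so does $\cM^\Gamma$ whenever $M$ is separated over $S$.
\end{theorem}

\begin{proof}
By \S\ref{para-gms}(i), the action descends to $M$.
The map $M^\Gamma\to M$ is a pullback of the diagonal
$M\to M\times_S\dots\times_SM$, so it is a monomorphism locally of finite type.
It is an isomorphism for the trivial action, and a closed immersion if $M$ is
separated. Thus the second assertion follows from the first.

\smallskip\emph{Reduction to a valuative statement.}
Replacing $\cM$ by $\cM\times_MM^\Gamma$ does not change $\cM^\Gamma$,
so we may assume that $\Gamma$ acts trivially on $M$.
By \S\ref{para-fixed} and \S\ref{para-gms}(ii), the stack $\cM^\Gamma$ has a good
moduli space $Y$, affine and of finite type over $M$.
It remains to show that $Y\to M$ is proper, which is \'etale local on $M$.
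We may therefore take $S=M=\Spec C$ and $Y=\Spec B$,
where $B=\mathrm{H}^0(\cM^\Gamma,\cO)$.
The diagonal of $\cM$ over $M$ is affine, being a pullback of the original
diagonal, so \S\ref{para-val} applies.

By the valuative criterion, we must show that for every discrete valuation ring
$R$ over $C$, every $C$-algebra map $B\to K$ has image in $R$.
This can be tested after an extension of discrete valuation rings.
Since $\cM^\Gamma\to Y$ is surjective and of finite type, we may thus assume
that $B\to K$ is evaluation at a point $y\in\cM^\Gamma(K)$.
By \S\ref{para-val}(i), we may also assume that $\cB(R)$ is non-empty.
We have to prove that $f(y)\in R$ for all $f\in B$.

\smallskip\emph{The case $\Gamma=\{1,\sigma\}$.}
Take any $x\in\cB(R)$. By \eqref{eq-mid},
\[
  \sigma\,m(x,\sigma x)=m(\sigma x,x)=m(x,\sigma x).
\]
By \S\ref{para-models}, this fixed model extends $y$ to an $R_1$-point of
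$\cM^\Gamma$. Hence $f(y)\in R_1\cap K=R$.

\smallskip\emph{The general case.}
We use the convex distance $d$ of Lemma~\ref{lem-dist} below.
For $x\in\cB_n$, put
\[
  \ell_x(\gamma)=d(\gamma x,x),\qquad h(x)=\sum_{\gamma\in\Gamma}\ell_x(\gamma).
\]
Choose $g\in\Gamma$ maximizing $\ell_x$, and let $x'=m(x,gx)\in\cB_{n+1}$.
For any $\gamma$ we have $\gamma x'=m(\gamma x,\gamma gx)$, so parts (i) and (ii)
of the lemma give
\[
  \ell_{x'}(\gamma)\le\tfrac12\bigl(\ell_x(\gamma)+\ell_x(g^{-1}\gamma g)\bigr).
\]
For $\gamma=g$ we can do better. By symmetry $gx'=m(g^2x,gx)$, which shares
its second endpoint with $x'$, so
\[
  \ell_{x'}(g)\le\tfrac12\,\ell_x(g^2)\le\tfrac12\,\ell_x(g).
\]
Sum the first inequality over $\Gamma\setminus\{g\}$, a set preserved by
conjugation by $g$, and add the second. We obtain
\[
  h(x')\le h(x)-\tfrac12\,\ell_x(g)\le\Bigl(1-\frac1{2|\Gamma|}\Bigr)h(x).
\]
Iterating gives models $x_n\in\cB_n$ with $h(x_n)\to0$.
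By part (iii) of the lemma, $v(f(y))\ge-k\,h(x_n)$ with $k$ independent of $n$.
Hence $v(f(y))\ge0$, as required.
\end{proof}

\begin{remark}
The characteristic enters only through the statement quoted in
\S\ref{para-val}, since we never divide by $|\Gamma|$ in a ring of functions.
Without separatedness, $M^\Gamma$ cannot be replaced by $M$ in the first
assertion, as the line with two origins shows \cite[Remark~3.2]{Bu}.
\end{remark}

\begin{lemma}\label{lem-dist}
In the setting of \S\S\ref{para-models}--\ref{para-mid}, there are functions
$d\colon\cB_n\times\cB_n\to[0,\infty)$, for $n\ge0$, such that:
\begin{enumerate}
\item $d(a,a)=0$ and $d(\gamma a,\gamma b)=d(a,b)$.
\item $d\bigl(m(a,b),m(a',b')\bigr)\le\frac12\bigl(d(a,a')+d(b,b')\bigr)$.
\item For each $f\in\mathrm{H}^0(\cM^\Gamma,\cO)$, there is $k\ge0$ such that
$v(f(y))\ge-k\sum_\gamma d(\gamma x,x)$ for all $n$ and all $x\in\cB_n$.
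\end{enumerate}
\end{lemma}

\begin{proof}
We measure the poles of the generic isomorphism between two models.
On the noetherian stack $\cM\times_C\cM$, the algebra $\Delta_*\cO_\cM$ is of
finite type and is the directed union of its coherent subsheaves
\cite[Proposition~15.4]{LMB}. Fix one of them, $\cF$, which generates it as an
algebra.

For models $a,b$ over $\cS$, the relative spectrum of $(a,b)^*\Delta_*\cO_\cM$ is
$\Isom(a,b)$. The identifications with $z$ give a section of it over $\cS_K$.
Evaluating at this section gives a map
\[
  \lambda_{a,b}\colon(a,b)^*\cF\longrightarrow\cO_\cS[1/\varpi],
\]
compatible with pullback in $\cS$.
For $a,b\in\cB_n$, its image is a finitely generated $R_n$-submodule of $K_n$.
Let $d_0(a,b)$ be the least $r\ge0$ such that $v\ge-r$ on this image, and set
\[
  d(a,b)=\sum_{\gamma\in\Gamma}d_0(\gamma a,\gamma b).
\]

(i) The identity of $a$ is defined over $R_n$, so $d_0(a,a)=0$.
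Invariance of $d$ is clear.

(ii) Since $m$ is equivariant, it is enough to treat $d_0$.
Take $n=0$, the argument for other $n$ being the same up to scaling $v$.
Let $u,u'\in\cB(\ST_R)$ correspond to $(a,b)$ and $(a',b')$.
Then $\lambda_{u,u'}$ is a graded map from a finitely generated graded
$R[s,t]/(st-\varpi)$-module to $K[s^{\pm1}]$.
So its image is generated by finitely many monomials $c_is^{k_i}$ with
$c_i\in K^\times$. Substituting $s=\varpi^\theta$ gives
\[
  d_0(j_\theta^*u,\,j_\theta^*u')=\max\bigl(\{0\}\cup\{-v(c_i)-k_i\theta\}_i\bigr)
  \qquad\text{for }\theta=0,\tfrac12,1.
\]
The right-hand side is a convex function of $\theta$, which proves (ii).

(iii) By \S\ref{para-fixed}, the algebra $\cA=p_*\cO_{\cM^\Gamma}$ is generated
by the images of the sheaves $(\gamma,\mathrm{id})^*\cF$.
Let $\cA_k\subset\cA$ be the submodule spanned by products of at most $k$ local
sections of these images. As $\cM$ is quasi-compact, $f$ is a section of
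$\cA_k$ for some $k$.
For any $x\in\cB_n$, the point $y$ defines an $R_n$-algebra map $x^*\cA\to K_n$.
It sends $x^*f$ to $f(y)$, and on $(\gamma x,x)^*\cF$ it induces
$\lambda_{\gamma x,x}$, by the definition of the action on $\cB_n$.
Therefore
\[
  v(f(y))\ge-k\max_\gamma d_0(\gamma x,x)\ge-k\sum_\gamma d(\gamma x,x).
  \qedhere
\]
\end{proof}

\section{Orthosymplectic complexes}\label{sec-osp}

We recall the setting of \cite[\S4]{Bu}, and deduce the main theorem.

\begin{para}[Duality and stability]\label{para-setup}
Let $X$ be a connected smooth projective variety over $\mathbb{C}$.
Choose an involution $I$ of $X$, a line bundle $L$, an integer $r$, and an
isomorphism $\varepsilon\colon L\to I^*L$ with
$I^*(\varepsilon)\circ\varepsilon=\mathrm{id}$.
The functor $\DD=\mathbb{R}\mathcal{H}\mathit{om}(I^*(-),L)[r]$ is a duality on
perfect complexes, with $\DD^2\simeq\mathrm{id}$ given by $\varepsilon$.
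Its homotopy fixed points are called \emph{self-dual complexes}.
Orthogonal and symplectic complexes are the cases $I=\mathrm{id}$, $L=\cO_X$,
$r=0$ and $\varepsilon=\pm1$.

Let $K(X)\subset\mathrm{H}^{2\bullet}(X;\mathbb{Q})$ be the group of Chern
characters, and let $\tau=(Z,\mathcal{P})$ be a Bridgeland stability condition
\cite{Bri} with central charge $Z\colon K(X)\to\mathbb{C}$. We assume that:
\begin{enumerate}
\item $\tau$ is \emph{self-dual}, meaning that
$Z(\DD\alpha)=\overline{Z(\alpha)}$ and $\DD\mathcal{P}(\phi)=\mathcal{P}(-\phi)$
for all $\alpha$ and $\phi$.
\item $Z$ takes values in $\mathbb{Q}+\mathrm{i}\mathbb{Q}$, and $\tau$ satisfies
generic flatness and boundedness, in the sense of Piyaratne and Toda
\cite[\S4]{PT}.
\end{enumerate}
\end{para}

\begin{para}[Moduli stacks]\label{para-stacks}
Let $\cM(\tau)$ be the stack of $\tau$-semistable complexes of phase $0$,
the zero complex included. By (i), $\DD$ defines a $\mathbb{Z}/2$-action on it.
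The stack of semistable self-dual complexes is, by definition,
$\cM^{\mathrm{sd}}(\tau)=\cM(\tau)^{\mathbb{Z}/2}$.
A subscript $\alpha$ denotes the open and closed substack where the Chern
character is $\alpha$.

As in \cite{Bu}, we start from the known result for ordinary complexes
\cite[Lemma~7.20, Examples~7.26 and~7.29]{AHLH}: under (ii), if
$Z(\alpha)\in\mathbb{R}_{>0}$, then $\cM_\alpha(\tau)$ is an algebraic stack of
finite type over $\mathbb{C}$, with affine diagonal and a proper good moduli
space $M_\alpha(\tau)$.
S-completeness is one of the conditions from which this space is constructed,
so it is not an additional input here.
\end{para}

\begin{theorem}\label{thm-osp}
With the data and assumptions of \S\ref{para-setup}, let $\alpha\in K(X)$
satisfy $\DD\alpha=\alpha$ and $Z(\alpha)\in\mathbb{R}_{>0}$.
Then $\cM^{\mathrm{sd}}_\alpha(\tau)$ has a proper good moduli space.
The same holds for each connected component of $\cM^{\mathrm{sd}}(\tau)$.
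\end{theorem}

\begin{proof}
The involution preserves $\cM_\alpha(\tau)$, with fixed locus
$\cM^{\mathrm{sd}}_\alpha(\tau)$.
By the case $\Gamma=\mathbb{Z}/2$ of Theorem~\ref{thm-finite}, this has a good
moduli space which is finite over $M_\alpha(\tau)$, and hence proper.

A connected component of $\cM^{\mathrm{sd}}(\tau)$ is either the point given by
the zero complex, or an open and closed substack of some
$\cM^{\mathrm{sd}}_\alpha(\tau)$ as above. In the second case it is cut out by
an idempotent function, which cuts out its good moduli space inside that of
$\cM^{\mathrm{sd}}_\alpha(\tau)$.
\end{proof}

\begin{remark}
Taking $C=\mathbb{C}$ in \S\ref{para-mid} gives an explicit form of semistable
reduction. If the complex underlying a semistable self-dual complex over $K$
extends to a semistable family $E$ over $R$, then the self-dual complex itself
extends over $R[\sqrt\varpi]$, to the midpoint of $E$ and $\DD E$.

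Also, assumption (ii) is used only through \S\ref{para-stacks}.
The theorem therefore holds for any self-dual $\tau$ for which the result quoted
there is known, including those of \cite[Remark~4.5]{Bu}.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks},
Ann. Inst. Fourier 63 (2013), 2349--2402.

\bibitem{Alp14} J.~Alper, \emph{Adequate moduli spaces and geometrically
reductive group schemes}, Algebr. Geom. 1 (2014), 489--531.

\bibitem{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure
of algebraic stacks}, Ann. Sci. \'Ec. Norm. Sup\'er. 59 (2026), 125--198.

\bibitem{AHLH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth,
\emph{Existence of moduli spaces for algebraic stacks},
Invent. Math. 234 (2023), 949--1038.

\bibitem{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated
categories}, Ann. of Math. 166 (2007), 317--345.

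\bibitem{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps
local I}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem{Bu} C.~Bu, \emph{Proper moduli spaces of orthosymplectic complexes},
arXiv:2512.24275.

\bibitem{Cot} S.~Cotner, \emph{Morphisms of character varieties},
Int. Math. Res. Not. (2024).

\bibitem{EH} A.~Es-Sahib and H.~Heinich, \emph{Barycentre canonique pour un
espace m\'etrique \`a courbure n\'egative}, S\'eminaire de Probabilit\'es XXXIII,
Lecture Notes in Math. 1709, Springer, 1999, 355--370.

\bibitem{GS} T.~L.~G\'omez and I.~Sols, \emph{Moduli space of principal sheaves
over projective varieties}, Ann. of Math. 161 (2005), 1037--1092.

\bibitem{Hei} J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks
and applications to $\mathcal{G}$-bundles on curves},
\'Epijournal G\'eom. Alg\'ebrique 1 (2017).

\bibitem{IN} A.~Ib\'a\~nez N\'u\~nez, \emph{Finiteness of good moduli spaces of
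graded points}, arXiv:2612.47294.

\bibitem{Kra} M.~A.~Krasnosel'ski\u{\i}, \emph{Two remarks on the method of
successive approximations}, Uspekhi Mat. Nauk 10 (1955), 123--127.

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques},
Springer, 2000.

\bibitem{Losev} I.~V.~Losev, \emph{The Kempf--Ness theorem and invariant theory},
arXiv:math/0605756.

\bibitem{Luna} D.~Luna, \emph{Adh\'erences d'orbite et invariants},
Invent. Math. 29 (1975), 231--238.

\bibitem{PT} D.~Piyaratne and Y.~Toda, \emph{Moduli of Bridgeland semistable
objects on 3-folds and Donaldson--Thomas invariants},
J. Reine Angew. Math. 747 (2019), 175--219.

\bibitem{Ram} A.~Ramanathan, \emph{Moduli for principal bundles over algebraic
curves I, II}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996), 301--328, 421--449.

\bibitem{Rom} M.~Romagny, \emph{Group actions on stacks and applications},
Michigan Math. J. 53 (2005), 209--236.

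\bibitem{Serre} J.-P.~Serre, \emph{On the mod $p$ reduction of orthogonal
representations}, arXiv:1708.00046.

\end{thebibliography}
\end{document}
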